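\documentclass[11pt]{article}
\usepackage[text={6in,8.5in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\abs}[1]{|#1|}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{A Short Proof of the Leap Bound\\for Bounded Tau-Leaping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounded tau-leaping simulates a stochastic chemical reaction network by grouping many reaction events into one leap. Soloveichik proved that, with high probability, the number of leaps is at most logarithmic in the total molecular count and linear in the simulated time and the concentration. We give a short proof of this theorem using the potential $\sum_i \ln(x_i+1)$ of the molecular counts $x_i$. Each leap raises the potential by a fixed amount, minus a charge for the molecules it consumes, and these charges accrue at a rate limited by the concentration. The same argument gives explicit constants and an exponential tail bound. It also reduces the dependence on the accuracy parameter $\eps$ from $1/\eps^3$ to $1/\eps$, an improvement that the original paper suggested but left open.
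\end{abstract}

\section{Introduction}

When some chemical species are present in small numbers, their kinetics is usually modeled as a Markov jump process, called a stochastic chemical reaction network (SCRN). The stochastic simulation algorithm (SSA) of \citet{gillespie77} samples this process exactly. It spends one step on each reaction event, however, so one abundant species is enough to make it slow. Tau-leaping \citep{gillespie01,cao06} gives up exactness for speed: the reaction rates are frozen for a while, and all the events of that period are sampled together.

How many such leaps does a simulation need? \citet{soloveichik08} answered this question for his \emph{bounded tau-leaping} (BTL) algorithm, in which a leap ends once a single reaction has changed some molecular count by more than an $\eps$ fraction. His main theorem (Theorem~4.1 of that paper) says that $O(\log m + t\,(C+1))$ leaps suffice with high probability, where $t$ is the simulated time, $m$ bounds the total molecular count, and $C$ bounds the concentration. For systems that are robust to small errors in the rates, this yields prediction at a cost that hardly depends on $m$.

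Later work has addressed related questions. \citet{anderson08} enforces a leap condition by checking it after each leap. \citet{anderson11} analyze the error of tau-leaping, and \citet{anderson14} its cost within multilevel Monte Carlo. More recently, \citet{petrack25} and \citet{solan25} gave exact algorithms with provable savings over SSA. These results concern other algorithms, and the original proof of the BTL bound is the only one we know of.

That proof sorts the leaps into long ones, atypical ones, and ones that increase a given species, using two auxiliary thresholds. It then limits the atypical leaps by Hoeffding's inequality, selects the species that is increased most often, and corrects for the periods in which that species has fewer than three molecules. The result is a system of inequalities, which is solved for the number of leaps.

In this paper we replace these steps by one inequality that holds for \emph{every} leap (Lemma~\ref{lem:potential}) and one supermartingale (Lemma~\ref{lem:consumption}). Adding the inequality over the leaps proves the theorem. The bound we obtain is also stronger: the coefficient of $t\,(C+1)$ is of order $1/\eps$ rather than $1/\eps^3$. A footnote in Appendix~A.2 of \citet{soloveichik08} raises this possibility.

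We keep the underlying observations of the original proof. A species can be consumed only at a rate proportional to its own count, one leap cannot remove most of a species, and a count can grow by a constant factor only logarithmically many times before passing $m$. Our tools are standard as well. Potentials come from amortized analysis \citep{tarjan85}, and sums of relative changes are controlled by logarithms in a similar way in work on data streams \citep{felber16}. The supermartingale is the usual exponential one (see \citealp{freedman75,howard20}). What we add is the accounting that applies these to all species and all leaps at once. The only result we quote, beyond elementary properties of Poisson processes, is Ville's maximal inequality.

\section{Model and Definitions}

We use the model and notation of \citet{soloveichik08}. An SCRN has $N$ \emph{species} $S_i$ and $M$ \emph{reactions} $R_j$. A \emph{state} $\vec{x} \in \mathbb{N}^N$ lists the molecular counts, and $\abs{\vec{x}} = \sum_i x_i$ is its total count. One firing of $R_j$ takes $r_{ij}$ molecules of $S_i$ as reactants and returns $p_{ij}$ as products, for a net change of $\nu_{ij} = p_{ij} - r_{ij}$. We write $\nu_{ij}^+ = \max(\nu_{ij},0)$ and $\nu_{ij}^- = \max(-\nu_{ij},0)$, so that $\nu_{ij}^- \leq r_{ij}$.

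Every reaction has one or two reactant molecules and a rate constant $k_j > 0$. In volume $V$, its \emph{propensity} is
\[
a_j(\vec{x}) =
\begin{cases}
k_j\, x_i & \text{for } S_i \rightarrow \dots, \\
k_j\, x_i x_{i'}/V & \text{for } S_i + S_{i'} \rightarrow \dots \quad (i \neq i'), \\
k_j\, x_i (x_i-1)/(2V) & \text{for } 2S_i \rightarrow \dots.
\end{cases}
\]
We call $R_j$ \emph{possible} in $\vec{x}$ if $r_{ij} \leq x_i$ for all $i$, or equivalently if $a_j(\vec{x}) > 0$. A reaction with $\nu_{ij}=0$ for all $i$ neither changes the state nor ends a leap, so we discard any such reactions. We set $K = \sum_j k_j$. Given a positive integer bound $m$ on the total count, $C = m/V$ is the corresponding bound on the concentration. Finally, $\log$ denotes the logarithm to base $2$.

\section{Bounded Tau-Leaping}

\subsection{The Algorithm} \label{sec:algorithm}

Figure~\ref{fig:alg} shows one leap of BTL with accuracy parameter $\eps$. The algorithm repeats this step, starting each leap where the previous one ended. If no reaction is possible, the leap lasts forever.

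\begin{figure}[t]
\centering
\fbox{
\begin{minipage}{5.6in}
\begin{enumerate}
\item For each reaction $R_j$ possible in $\vec{x}$, let $b_j$ be the least positive integer with $b_j \abs{\nu_{ij}} > \eps x_i$ for at least one $i$.
\item Draw independent times $\tau_j$, gamma distributed with shape $b_j$ and rate $a_j(\vec{x})$. Call the smallest one $\tau = \tau_{j^*}$.
\item Put $n_{j^*} = b_{j^*}$. For the other possible reactions, draw independently $n_j \sim \mathrm{Binomial}(b_j-1, \tau/\tau_j)$. For the impossible ones, put $n_j = 0$.
\item Advance the time by $\tau$ and move to the state $\vec{y}$ with $y_i = x_i + \sum_j n_j \nu_{ij}$.
\end{enumerate}
\end{minipage}
}
\caption{A leap of BTL from state $\vec{x}$ \citep{soloveichik08}.}
\label{fig:alg}
\end{figure}

It helps to picture the individual firings that a leap summarizes. Let the possible reactions fire as independent Poisson processes with the frozen rates $a_j(\vec{x})$, and stop as soon as some $R_j$ has fired $b_j$ times. The time of the $b_j$th firing of $R_j$ has the gamma distribution of step~2. Given that time, the $b_j-1$ earlier firings are distributed as independent uniform points before it, which gives the binomial distribution of step~3. Hence the duration and the firing counts have the same joint law as in Figure~\ref{fig:alg}, and we may work with this description.

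\subsection{Upper Bound on the Number of Leaps}

Start BTL at time $0$ in state $\vec{x}^{(0)}$, and let $\vec{x}^{(n)}$ be the state after $n$ leaps. Fix bounds $t>0$ and $m$. We say that leap $n \geq 1$ is \emph{within bounds} if it ends by time $t$ and none of $\vec{x}^{(0)}, \dots, \vec{x}^{(n)}$ has total count above $m$. Let $L$ be the number of leaps within bounds. Thus one of the two bounds is exceeded in the first $n$ leaps exactly when $L < n$.

\begin{theorem} \label{thm:main}
Consider an SCRN with $N$ species and $M$ reactions, and let $0 < \eps \leq 1/(12M)$ and $0 < \delta < 1$. For all $t$, $m$, $V$ and every starting state, with probability at least $1-\delta$,
\[
L < \frac{3}{\eps} \Big( N \ln(m+1) + 6K\,t\,(C+1) + 3\ln(1/\delta) \Big).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{sec:proof}.
\end{proof}

The idea is to keep track of how many molecules a leap produces and consumes, measured relative to the current counts. The rule for ending a leap forces the sum of these two quantities to be at least $\eps/2$. Production raises the potential $\sum_i \ln(x_i+1)$, which must stay between $0$ and $N\ln(m+1)$. So a long sequence of leaps requires a large amount of consumption. But consumption takes time, since the rate at which any one molecule reacts is at most a constant times $C+1$.

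The original statement follows by naming the constants.\footnote{The original statement calls $M$ the number of species. In its proof, and in the rest of that paper, $M$ is the number of reactions, as it is here.}

\begin{corollary}[Theorem~4.1 of \citealp{soloveichik08}] \label{cor:original}
Given an SCRN with $M$ reactions, $0 < \eps < 1/(12M)$ and $\delta > 0$, there are $c_1, c_2, c_3 > 0$ with the following property. For all $t$, $m$, $V$ and every starting state, with probability at least $1-\delta$, BTL exceeds the time bound or the count bound in its first $\lceil c_1 \log m + c_2\, t\, (C+c_3) \rceil$ leaps.
\end{corollary}
\begin{proof}
We may assume $\delta<1$. Take $c_1 = (6N + 9\ln(1/\delta))/\eps$, $c_2 = K\max(18/\eps,\, 1/\delta)$ and $c_3 = 1$. If $m \geq 2$, then $\ln(m+1) \leq 2\log m$ and $1 \leq \log m$, and Theorem~\ref{thm:main} gives the claim. If $m=1$, the total propensity is at most $K$ during every leap within bounds. Each leap contains a firing, so $\E[L] \leq Kt$, and Markov's inequality gives $\Pr[L \geq c_2 t] \leq \delta$.
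\end{proof}

Theorem~\ref{thm:main} also contains the exponential tail bound stated in the appendix of the original paper. Write $B = (3/\eps)(N\ln(m+1) + 6Kt(C+1))$. Choosing $\delta = e^{-\eps z/9}$ gives $\Pr[L \geq B+z] \leq e^{-\eps z/9}$ for all $z>0$. In particular, $\E[L] \leq B + 9/\eps$, and $\Pr[L \geq n] \leq e^{-\eps n/18}$ whenever $n \geq 2B$.

\section{Discussion}

The two terms of the leap bound have separate sources. The term $\log m$ is the range of the potential, and the term $t\,(C+1)$ pays for consumption. Two features of the accounting remove the case distinctions of the original proof. Summing over the species makes it unnecessary to choose one, and using $x_i+1$ in place of $x_i$ lets small counts be treated like large ones. Moreover, each leap is charged for what it actually consumes. The original proof charges every long or atypical leap a constant factor, whatever the value of $\eps$, and this is where it loses the extra powers of $1/\eps$.

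The proof allows some variations with no further work. BTL can be run with a separate tolerance $\eps_{ij}$ for each species and reaction. If $\sum_j \eps_{ij} \leq 1/12$ for every $i$, then Lemma~\ref{lem:potential}, and with it the theorem, holds for $\eps = \min \eps_{ij}$. Also, Lemma~\ref{lem:consumption} shows that the product $tC$ can be replaced by the time integral of the concentration, held during each leap at its starting value.

\citet{soloveichik08} also proves a lower bound for the prediction problem, conditional on a time hierarchy conjecture. That is a separate result, which we have not revisited. Nor have we treated the versions of tau-leaping that choose $\tau$ in advance. There the number of firings in a leap is unbounded, so Lemma~\ref{lem:potential} does not apply as it stands.

\appendix

\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:main}: Upper Bound on the Number of Leaps} \label{sec:proof}

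Define the \emph{potential} of a state by $\Phi(\vec{x}) = \sum_i \ln(x_i+1)$. For a leap from $\vec{x}$ to $\vec{y}$ with firing counts $n_j$, define the relative \emph{production} and \emph{consumption} of $S_i$ by
\[
u_i = \frac{\sum_j n_j \nu_{ij}^+}{x_i+1}, \qquad
d_i = \frac{\sum_j n_j \nu_{ij}^-}{x_i+1},
\]
and let $u = \sum_i u_i$ and $d = \sum_i d_i$. Then $y_i + 1 = (x_i+1)(1+u_i-d_i)$.

The first lemma involves no probability. It says that a leap gains potential unless it consumes.

\begin{lemma} \label{lem:potential}
If $0<\eps \leq 1/(12M)$, then every leap from a state $\vec{x}$ ends in a state $\vec{y}$ with nonnegative counts, and
\[
\Phi(\vec{y}) - \Phi(\vec{x}) \geq \eps/3 - 3d.
\]
\end{lemma}
\begin{proof}
Since $b_j$ is minimal, $(b_j-1)\abs{\nu_{ij}} \leq \eps x_i$ for all $i$. So all firings but the last together remove at most $M\eps x_i \leq x_i/12$ molecules of $S_i$. The last firing is of a reaction possible in $\vec{x}$, so it removes at most $\min(2,x_i) \leq \frac23 (x_i+1)$. Therefore
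\begin{equation} \label{eqn:small}
d_i \leq \tfrac1{12} + \tfrac23 = \tfrac34 \quad \text{for all } i.
\end{equation}
In particular $y_i+1>0$, so the integer $y_i$ is nonnegative.

For some $i$, the integer $n_{j^*}\abs{\nu_{ij^*}}$ exceeds $\eps x_i$. Being positive, it also exceeds $\eps$, and hence it exceeds the average $\eps(x_i+1)/2$ of these two numbers. Therefore
\begin{equation} \label{eqn:large}
u + d \geq \eps/2.
\end{equation}

We have $1-z \geq e^{-2z}$ on $[0,3/4]$ and $1+z/2 \geq e^{z/3}$ on $[0,1]$; by convexity it is enough to check the endpoints. Using \eqref{eqn:small}, then $e^d \geq 1+d$, and then \eqref{eqn:large},
\begin{align*}
e^{\Phi(\vec{y})-\Phi(\vec{x})} = \prod_i (1+u_i-d_i)
&\geq \prod_i (1+u_i)(1-d_i) \\
&\geq (1+u)\,e^{-2d} \geq (1+u+d)\,e^{-3d} \geq e^{\eps/3-3d}. \qedhere
\end{align*}
\end{proof}

The second lemma says that consumption takes time. Let $d^{(\ell)}$ and $\tau^{(\ell)}$ be the consumption and duration of leap $\ell$, and put $\lambda(\vec{x}) = K(1+\abs{\vec{x}}/V)$. We use the inequality of \citet{ville39} (see also \citealp{howard20}): a nonnegative supermartingale $Z_0, Z_1, \dots$ with $Z_0=1$ satisfies $\Pr[\sup_s Z_s \geq 1/\delta] \leq \delta$.

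\begin{lemma} \label{lem:consumption}
With probability at least $1-\delta$, for every $n$ such that leap $n$ ends,
\[
\sum_{\ell=1}^n d^{(\ell)} < 2\sum_{\ell=1}^n \lambda(\vec{x}^{(\ell-1)})\, \tau^{(\ell)} + \ln(1/\delta).
\]
\end{lemma}
\begin{proof}
Consider a leap that starts at $\vec{x}$, and abbreviate $a_j = a_j(\vec{x})$, $a = \sum_j a_j$ and $\lambda = \lambda(\vec{x})$. Each firing of $R_j$ contributes
\[
w_j = \sum_i \frac{\nu_{ij}^-}{x_i+1} \leq \sum_i \frac{r_{ij}}{x_i+1}
\]
to the consumption $d$. A possible reaction has at most two reactant molecules, each from a species with $x_i \geq 1$, so it has $w_j \leq 1$. The propensity formulas show that $a_j w_j$ is at most $k_j$, $k_j(x_i+x_{i'})/V$ and $k_j x_i/V$ for the three reaction types respectively. Hence $\sum_j a_j w_j \leq \lambda$.

Now follow the firings one by one, as in Section~\ref{sec:algorithm}. Given everything up to the latest firing, the wait $\sigma$ for the next one is exponential with rate $a$. Independently of $\sigma$, its reaction index $J$ equals $j$ with probability $a_j/a$. Since $e^w \leq 1+2w$ on $[0,1]$, the conditional expectation of $e^{w_J - 2\lambda\sigma}$ is
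\[
\frac{\sum_j a_j e^{w_j}}{a} \cdot \frac{a}{a+2\lambda}
\leq \frac{a + 2\sum_j a_j w_j}{a+2\lambda} \leq 1.
\]
Let $Z_s$ be the product of the factors $e^{w_J-2\lambda\sigma}$ over the first $s$ firings of the whole simulation, each factor using the $w_j$ and $\lambda$ of its own leap. If the firings stop, keep $Z_s$ constant from then on. We have just shown that $Z_s$ is a nonnegative supermartingale, and $Z_0=1$. So with probability at least $1-\delta$, we have $\ln Z_s < \ln(1/\delta)$ for all $s$. At the firing that ends leap $n$,
\[
\ln Z_s = \sum_{\ell=1}^n \big( d^{(\ell)} - 2\lambda(\vec{x}^{(\ell-1)})\,\tau^{(\ell)} \big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume the event of Lemma~\ref{lem:consumption}, and let leap $n$ be within bounds. The states $\vec{x}^{(0)}, \dots, \vec{x}^{(n)}$ all satisfy $0 \leq \Phi \leq N\ln(m+1)$ and $\lambda \leq K(C+1)$, and the $n$ durations add up to at most $t$. Summing Lemma~\ref{lem:potential} over these leaps gives
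\[
\frac{n\eps}{3} \leq \Phi(\vec{x}^{(n)}) - \Phi(\vec{x}^{(0)}) + 3\sum_{\ell=1}^n d^{(\ell)}
< N\ln(m+1) + 6K\,t\,(C+1) + 3\ln(1/\delta).
\]
This holds for every leap $n$ within bounds, which proves the bound on $L$.
\end{proof}

\end{document}
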